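# Circular coloring of graphs of large odd girth on surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dvořák, Král' and Thomas proved that 3-colorability of triangle-free graphs drawn in a fixed surface can be decided in polynomial time. We prove a corresponding result for every odd cycle: on any fixed surface, the existence of a homomorphism to $C_{2k+1}$ can be decided in polynomial time for graphs of odd girth at least $4k+3$. The problem is NP-complete for planar graphs of odd girth $4k-1$, and an algorithm for the remaining value $4k+1$ would imply Jaeger's conjecture for planar graphs unless P = NP. We also bound the faces of critical graphs by an explicit inequality, and we characterize the colorable graphs in the projective plane and among graphs of large edgewidth. All results hold for circular colorings with any rational ratio.

## 1 Introduction

Coloring graphs drawn in a fixed surface is easy when enough colors are available. Thomassen [14] showed that each surface admits only finitely many 6-critical graphs, so 5-colorability can be tested in polynomial time. The complexity of 4-colorability is open, and 3-colorability is NP-complete already in the plane.

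Forbidding triangles restores tractability. Grötzsch's theorem deals with the plane. Extending work of Youngs [15], Gimbel and Thomassen [9] proved that the only obstructions in the projective plane are non-bipartite quadrangulations. For general surfaces, Dvořák, Král' and Thomas [5] bounded the faces of 4-critical triangle-free graphs without non-contractible 4-cycles, characterized the colorable graphs of large edgewidth, and gave a linear-time algorithm. Dvořák and Pekárek [6] determined the possible face lengths on the torus.

A 3-coloring is a homomorphism to $C_3$, and it is natural to ask for such a theory for longer odd cycles. A *circular $r$-coloring* maps the vertices to $\mathbb R/\mathbb Z$ so that adjacent vertices are at distance at least $1/r$. A graph has a homomorphism to $C_{2k+1}$ exactly when it has a circular $(2+1/k)$-coloring. The Jaeger–Zhang conjecture asserts that planar graphs of odd girth at least $4k+1$ have such a homomorphism. Building on Jafari's work on flows [10], Naserasr [13] recently proved this for odd girth at least $4k+3$.

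On other surfaces, no bound on the odd girth guarantees colorability, because of Youngs' quadrangulations. Bang, Dvořák, Heath and Lidický [2] gave an algorithm for orientable surfaces. It runs in polynomial time when only boundedly many faces are odd or have length at least $4k+2$. We remove both restrictions.

Throughout the paper, $r>2$ is a fixed rational number, *coloring* means circular $r$-coloring, and
$$L=\frac{2r}{r-2}.$$
Thus $L=4k+2$ when $r=2+1/k$. The *contractible odd girth* of an embedded graph is the minimum length of a contractible closed walk of odd length. It is never smaller than the odd girth.

**Theorem 1.** *For every surface $\Sigma$, there is a polynomial-time algorithm that decides whether a graph drawn in $\Sigma$ with contractible odd girth greater than $L$ is colorable. In particular, it decides whether a graph in $\Sigma$ of odd girth at least $4k+3$ has a homomorphism to $C_{2k+1}$.*

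Esperet, Montassier, Ochem and Pinlou [8] proved that for any given lower bound on the girth, either all planar graphs satisfying it map to $C_{2k+1}$, or deciding which ones do is NP-complete. The latter holds for girth $4k-1$, by a well-known subdivided wheel. So only odd girth $4k+1$ remains. Unless P = NP, an algorithm for that value would prove that all planar graphs of girth at least $4k$ map to $C_{2k+1}$, which is Jaeger's conjecture for planar graphs. We do not settle this case. For $k=1$ it is covered by [5], whose algorithm is also faster than ours.

The algorithm rests on a structural result. A graph is *critical* if it is not colorable but all its proper subgraphs are.

**Theorem 2.** *Let $G$ be a critical graph with a 2-cell drawing in a surface of Euler genus $g$. If $T$ is a non-empty set of faces containing all odd faces, then*
$$\sum_{f\in T}(|f|-L)<L(g-1).$$

No assumption on short cycles is needed. For example, in a $C_{2k+1}$-critical graph of odd girth at least $4k+3$ in the torus, the lengths of the faces longer than $4k+2$ exceed $4k+2$ by at most $4k+1$ in total. This is an analogue, for all $k$, of the bound of [6].

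A connected subgraph of an embedded graph has its *own drawing*, obtained by attaching a disk to each of its boundary walks. Suppose all faces of this drawing are even, and direct the facial walks arbitrarily. The drawing is *odd* if an odd number of edges are traversed twice in the same direction. This does not depend on the directions, and it never happens on an orientable surface. An *obstruction* is a connected subgraph whose own drawing is odd and has only faces of even length less than $L$.

**Theorem 3.** *For every surface $\Sigma$ there exists $w$ with the following property. Let $G$ be drawn in $\Sigma$ with contractible odd girth greater than $L$. Suppose that $\Sigma$ is the projective plane, or that every non-contractible cycle of $G$ has length at least $w$. Then $G$ is colorable if and only if it contains no obstruction.*

In the projective plane, an even-faced drawing is odd exactly when the graph is not bipartite. For $r=3$, Theorem 3 is contained in [5, 9]; see also Mohar and Seymour [12]. For even-faced graphs of large edgewidth, DeVos, Goddyn, Mohar, Vertigan and Zhu [4] determined the circular chromatic number up to an arbitrarily small error.

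### 1.1 Odd faces and even faces

We encode a coloring by a flow in the dual graph, and we treat odd and even faces separately.

If there are many odd faces, we find a set of edges whose deletion does not affect colorability. The starting point is Lemma 6, a lattice form of the correction lemma of Jafari [10] and Naserasr [13], which goes back to a method of Alon, Bucić and Davies. That lemma is not new. Its planar application splits off the even faces, which can destroy colorability on other surfaces. Our Lemma 7 avoids the splitting, keeps prescribed boundary values, and controls homology.

If there are few odd faces, we show that some coloring winds around only boundedly many faces. This needs a separate argument, because faces of length exactly $L$ contribute nothing to the inequality of Theorem 2. The key step is Lemma 10, a relative of the theorem of Alon, Friedland and Kalai [1] on regular subgraphs. As in [2], we use the flatness theorem to adjust homology.

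## 2 Preliminaries

Graphs are finite and simple, while multigraphs may have loops and parallel edges.

Let $H$ be a connected subgraph of a graph drawn in a surface $\Sigma$ of Euler genus $g$. Passing to the own drawing of $H$ decreases the Euler genus by $2(b-1)+h$ for each face of $H$ with $b$ boundary walks and Euler genus $h$. Hence **all but at most $g$ facial walks of the own drawing bound open disks in $\Sigma$**, and so are contractible in $\Sigma$. Also, a cycle that is contractible in $\Sigma$ is contractible in the own drawing.

Now let $G=(V,E)$ have a 2-cell drawing of Euler genus $g$. Direct its edges and facial walks. For a closed walk $W$ and $x\in\mathbb R^E$, let $x(W)$ be the sum of $x$ along $W$, with backward edges counted negatively. For a face $f$, we call $x(f)$ the *winding number* at $f$.

Let $\mathcal D$ be the space of *tensions*, that is, vectors of the form $x_{uv}=c(v)-c(u)$. Let $\mathcal Z\supseteq\mathcal D$ be the space of vectors whose winding numbers are all zero.

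A vector is *admissible* if it belongs to $\frac12\mathbf 1+\mathbb Z^E+\mathcal D$. Equivalently, $x(W)\equiv|W|/2\pmod 1$ for every closed walk $W$. It suffices to check this for the facial walks and for $g$ further cycles $W_1,\dots,W_g$ that generate the first homology group. A *solution* is an admissible vector with $\|x\|_\infty\le 1/L$. Since $\frac12-\frac1r=\frac1L$, **the graph $G$ is colorable if and only if it has a solution**.

We identify the edges of $G$ with those of the dual multigraph $G^*$. Each half-edge of $G^*$ contributes $\pm x_e$ to the winding number at its end. Given a walk $Q$ in $G^*$, choose signs on its successive edges so that their contributions cancel at every passage through a face. The sum of these signed edges is a vector $\pi_Q\in\mathbb Z^E$. Each end of $Q$ contributes $\pm1$ to its winding numbers, and there are no other contributions. For a one-sided closed walk, the two ends contribute the same sign.

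It follows that the winding numbers of integer vectors are exactly

- the integer vectors with sum zero, if the surface is orientable and the faces are directed coherently;
- the integer vectors with even sum, if the surface is non-orientable.

We use the following standard facts about incidence matrices of bidirected graphs. They follow from linear programming duality and half-integrality. In (a), a real vector $\varphi$ is reduced to its level sets.

**Observation 4.** *Let $A$ be an integer matrix in which the absolute values in each row sum to at most 2, and let $c\ge0$.*

*(a) There is a vector $q$ with $A^{\mathsf T}q=\beta$ and $|q_e|\le c_e$ for all $e$ if and only if $\langle\varphi,\beta\rangle\le\sum_e c_e|(A\varphi)_e|$ for all $\varphi$ with entries in $\{0,\pm1\}$.*

*(b) For an integer vector $\gamma$, the maximum of $\langle\gamma,q\rangle$ subject to $A^{\mathsf T}q=0$ and $|q_e|\le c_e$ equals $\min_\varphi\sum_ec_e|(\gamma+A\varphi)_e|$. The minimum is attained by a half-integral $\varphi$.*

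*(c) If $\beta$ is integral and $A^{\mathsf T}h=\beta$ has a solution with entries in $[0,1]$, then it has one with entries in $\{0,\frac12,1\}$.*

**Theorem 5** (Khinchine's flatness theorem, see [11]). *For every $d$ there is a constant $\omega_d$ such that for every non-empty compact convex set $K\subseteq\mathbb R^d$ disjoint from $\mathbb Z^d$, some non-zero integral linear form varies by at most $\omega_d$ on $K$.*

## 3 Long faces in critical graphs

We include a proof of the following lemma in the form that we need. The choice of weights is that of Barthe [3].

**Lemma 6.** *Let $v_1,\dots,v_m$ generate a discrete subgroup $\Lambda$ of a finite-dimensional real vector space. Let $B$ be a random set of indices such that $(v_i)_{i\in B}$ is always a basis, and let $p_i=\Pr[i\in B]$. Then every vector $z$ is congruent modulo $\Lambda$ to some $\sum_i t_iv_i$ with $|t_i|\le p_i/2$.*

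*Proof.* Since $\Lambda$ is discrete, the conclusion is preserved under limits in $p$. We may thus assume that $p$ lies in the relative interior of the convex hull of the indicator vectors of bases. Put $A_s=\sum_i e^{s_i}v_iv_i^{\mathsf T}$. By the Cauchy–Binet formula,
$$\log\det A_s-\langle p,s\rangle=\log\sum_B\det(B)^2e^{\langle \mathbf 1_B-p,s\rangle},$$
so this function attains its minimum. Differentiating at a minimizer $s$, and writing $A=A_s$, gives $e^{s_i}v_i^{\mathsf T}A^{-1}v_i=p_i$.

Choose $z'\in z+\Lambda$ minimizing $z'^{\mathsf T}A^{-1}z'$. Comparison with $z'\pm v_i$ gives $|v_i^{\mathsf T}A^{-1}z'|\le\frac12v_i^{\mathsf T}A^{-1}v_i$. Hence
$$z'=AA^{-1}z'=\sum_i e^{s_i}(v_i^{\mathsf T}A^{-1}z')\,v_i$$
is the required expression. ∎

Fix a non-empty set $T$ of faces. A subgraph $X$ of $G^*$ is *rooted* if each of its components contains a face of $T$. A *boundary half-edge* of $X$ is a half-edge at a vertex of $X$ whose edge is not in $X$. Their number is
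$$d(X)=\sum_{f\in V(X)}|f|-2|E(X)|.$$
Let $U(X)$ be the space of vectors supported in $E(X)$ whose winding numbers vanish outside $T$. For $N\in\{\mathcal D,\mathcal Z\}$, put $\operatorname{rk}_N X=\dim\big((U(X)+N)/N\big)$.

For $\ell>0$, we say that a rooted subgraph $X$ is *$(N,\ell)$-minimal* if
$$d(X)+\ell\operatorname{rk}_NX\le d(Y)+\ell\operatorname{rk}_NY$$
for every rooted $Y\subseteq X$ that contains $T\cap V(X)$.

**Lemma 7.** *Let $X$ be $(N,\ell)$-minimal. Suppose that $x\in\mathbb R^E$ has integer winding numbers on $V(X)\setminus T$, and that $|x_e|\le1/\ell$ for $e\notin E(X)$. Then some $x'\in x+\mathbb Z^E+N$ satisfies $\|x'\|_\infty\le1/\ell$.*

*Proof.* Write $\operatorname{rk}=\operatorname{rk}_N$. A *routing* is a pair $(\mathcal P,\mathcal B)$ of the following form.

- For each boundary half-edge, $\mathcal P$ contains a path in $X$ from its vertex to $T$.
- $\mathcal B$ is a set of walks $Q$ in $X$ with both ends in $T$, each using every edge at most twice, whose vectors $\pi_Q$ form a basis of $(U(X)+N)/N$.

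Let $\mathcal P(e)$ and $\mathcal B(e)$ count the traversals of an edge $e$. We claim that there is a random routing with
$$\mathbb E\Big[\mathcal P(e)+\frac\ell2\,\mathcal B(e)\Big]\le1\qquad\text{for all }e\in E(X).\tag{1}$$
By the minimax theorem, it suffices to find, for all lengths $w:E(X)\to\mathbb R_{\ge0}$, a routing whose total lengths satisfy $w(\mathcal P)+\frac\ell2w(\mathcal B)\le w(E(X))$.

Let $\rho(f)$ be the distance from $f$ to $T$ in $X$, and fix a shortest-path forest $F$ with the faces of $T\cap V(X)$ as roots. For an edge $e=ff'$ of $X$, put $\mu(e)=\frac12(\rho(f)+w_e+\rho(f'))$. Then $\mu(e)\ge\rho(f),\rho(f')$.

For $s\ge0$, let $X_s$ consist of the vertices with $\rho\le s$ and the edges with $\mu\le s$. It contains the edge of $F$ from each of its non-root vertices to the parent. Hence $X_s$ is rooted and contains $T\cap V(X)$.

Each edge $e\in E(X)\setminus E(F)$, together with the paths of $F$ from its ends to $T$, forms a walk $Q_e$ of length $2\mu(e)$. The vectors $\pi_{Q_e}$ with $\mu(e)\le s$ form a basis of $U(X_s)$. Indeed, a vector of $U(X_s)$ supported in $F$ is zero, as one sees by removing leaves.

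Choose $\mathcal B$ greedily among these walks in order of increasing length, as in [7]. Exactly $\operatorname{rk}X-\operatorname{rk}X_s$ of the chosen walks are longer than $2s$, and thus
$$w(\mathcal B)=2\int_0^\infty(\operatorname{rk}X-\operatorname{rk}X_s)\,ds.$$

Take the paths of $\mathcal P$ in $F$. A half-edge of $e\in E(X)$ at $f$ is a boundary half-edge of $X_s$ when $\rho(f)\le s<\mu(e)$. A boundary half-edge of $X$ at $f$ is a boundary half-edge of $X_s$ when $s\ge\rho(f)$. Therefore
$$\int_0^\infty(d(X_s)-d(X))\,ds=w(E(X))-w(\mathcal P).$$
Minimality gives $d(X_s)-d(X)\ge\ell(\operatorname{rk}X-\operatorname{rk}X_s)$. Integrating proves the required inequality, and hence (1).

By adding integer multiples of vectors of paths in $X$, we may assume that $x(f)=0$ for all $f\in V(X)\setminus T$. Start from the vector that equals $x$ outside $E(X)$ and is zero on $E(X)$. Cancel the contribution of each boundary half-edge at a face outside $T$ by adding a multiple of the vector of its path in $\mathcal P$. This multiple has absolute value at most $1/\ell$. Let $y$ be the expectation of the result. Then $x-y\in U(X)$, and $|y_e|\le\mathbb E[\mathcal P(e)]/\ell$ for $e\in E(X)$.

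The image of $\mathbb Z^E$ modulo $N$ is discrete, since $N$ is a rational subspace. Lemma 6 therefore gives $u\in U(X)$ with $u\in x-y+\mathbb Z^E+N$ and $|u_e|\le\mathbb E[\mathcal B(e)]/2$. By (1), the vector $x'=y+u$ is as required. ∎

**Corollary 8.** *If $T$ contains all odd faces and $X$ is $(\mathcal D,L)$-minimal, then $G$ is colorable if and only if $G-E(X)$ is colorable.*

*Proof.* A coloring of $G-E(X)$ gives an admissible vector of $G$ that is bounded by $1/L$ outside $E(X)$. Its winding numbers at even faces are integers. Lemma 7 turns it into a solution. ∎

**Lemma 9.** *If a rooted subgraph $X$ has $c$ components and contains $t$ faces of $T$, then*
$$t-c\le\operatorname{rk}_{\mathcal D}X\le t-c+g.$$
*The lower bound is attained if $X$ is drawn in a disk, and the upper bound if $X=G^*$.*

*Proof.* The basis in the proof of Lemma 7 shows that $\dim U(X)=|E(X)|-|V(X)|+t$. This is $t-c$ plus the dimension of the binary cycle space of $X$.

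The space $U(X)\cap\mathcal D$ consists of the tensions supported in $E(X)$. Its dimension is one less than the number of components of $G-E(X)$. This is also the dimension of the binary space of cuts of $G$ contained in $E(X)$.

Hence $\operatorname{rk}_{\mathcal D}X-(t-c)$ is the dimension of the image of the cycle space of $X$ in the cycle space of $G^*$ modulo the cuts of $G$. The latter space is $H_1(\Sigma;\mathbb Z_2)$, which has dimension $g$. ∎

Write $\psi(X)=d(X)+L\operatorname{rk}_{\mathcal D}X$.

*Proof of Theorem 2.* Any minimizer of $\psi$ among the rooted subgraphs containing $T$ is $(\mathcal D,L)$-minimal. By Corollary 8 and criticality, it has no edges. So the only minimizer is the edgeless graph on $T$, and
$$\sum_{f\in T}|f|<\psi(G^*)=L(|T|-1+g).\qquad∎$$

## 4 Graphs with few odd faces

Fix a positive integer $P$. All multigraphs in this section have maximum degree at most $2P$. The *deficiency* of a vertex is $\delta(v)=2P-\deg v$. For a vertex set $Y$, let $\delta(Y)$ be the sum of the deficiencies of its vertices, and let $d(Y)$ be the number of edges leaving $Y$. The deficiency of a multigraph or subgraph is the total deficiency computed with its own degrees.

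For a vector $h$ on the edges, $h(v)$ denotes the sum of $h$ over the edges at $v$, with loops counted twice. A *factor* is a non-zero vector $h$ with entries in $[0,1]$ such that $h(v)\in\{0,P\}$ for all $v$. Its *vertices* are those with $h(v)=P$.

**Lemma 10.** *For all $P,g,b$ there exists $n_0$ with the following property. Let $H$ be a multigraph with at least $n_0$ vertices and deficiency at most $b$, and let $a_e\in\mathbb Z^g$ for each edge $e$. Then $H$ has a factor $h$ such that $a(h):=\sum_eh_ea_e$ belongs to $P\mathbb Z^g$.*

*Proof.* Call a function $\varphi$ on the vertices *elementary* if it is $\pm1$ on a set $Y$, zero elsewhere, and the edges whose ends have opposite signs form a connected graph on $Y$. Put
$$|\varphi|=\sum_{uv}|\varphi(u)+\varphi(v)|.$$
That connected bipartite graph has deficiency $|\varphi|+\delta(Y)$.

Every function with values in $\{0,\pm1\}$ is a sum of elementary functions with disjoint supports, and both sides of the inequality in Observation 4(a) are additive over this sum. So a vector $q$ with $q(v)=\beta(v)$ and $|q_e|\le c_e$ exists if and only if
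$$\langle\varphi,\beta\rangle\le\sum_{uv}c_{uv}|\varphi(u)+\varphi(v)|\quad\text{for all elementary }\varphi.\tag{2}$$

For a connected bipartite multigraph, let $\chi$ denote a function equal to $1$ on one class and $-1$ on the other. Note that $2P\sum_v\chi(v)=\langle\chi,\delta\rangle$.

**Claim 1.** *Every non-empty bipartite multigraph of deficiency less than $2P$ has a factor.*

Pass to a subgraph $K$ of this kind with the fewest vertices. It is connected. The number $\langle\chi,\delta\rangle$ is a multiple of $2P$ of absolute value less than $2P$, so it is zero. For a non-empty proper subset $Y$ of $V(K)$, minimality gives $d(Y)+\delta(Y)\ge2P$. Hence
$$d(Y)>\delta(V(K)\setminus Y)\ge|\langle\chi\mathbf 1_Y,\delta\rangle|.$$
Thus (2) holds with $\beta=-\delta$ and $c=\mathbf 1$, and $(\mathbf 1-q)/2$ is a factor. This proves Claim 1.

Suppose now that $H_1,H_2,\dots$ are counterexamples to the lemma whose orders tend to infinity. Put $m_0=(2P)^g$. **No $H_n$ has $m_0$ vertex-disjoint factors.** Otherwise we could take them half-integral by Observation 4(c). By the pigeonhole principle, some non-empty subfamily would then have $\sum 2a(h)\equiv0\pmod{2P}$, and its sum would be a suitable factor.

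A *large sequence* is a sequence of connected subgraphs $K_n\subseteq H_n$, indexed by an infinite set, with bounded deficiency and with orders tending to infinity. A *part* of it is a large sequence of subgraphs of its members, indexed by a subset of its index set.

If subgraphs of the $H_n$ have bounded deficiency and orders tending to infinity, then their largest components form a large sequence. Indeed, only boundedly many components have positive deficiency, and each of the others has the factor $\frac12\mathbf 1$.

If infinitely many members of a large sequence have factors of bounded order, delete the vertices of these factors and pass to the largest components. This can be repeated fewer than $m_0$ times. We thus obtain a large sequence such that

$(*)$ for every $m$, only finitely many members have a factor with at most $m$ vertices.

From now on we consider only parts of this sequence.

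For a connected subgraph $K$, let $\mathcal N(K)$ be the space of pairs $(\varphi,\lambda)\in\mathbb R^{V(K)}\times\mathbb R^g$ such that $\varphi(u)+\varphi(v)+\langle\lambda,a_{uv}\rangle=0$ on all edges of $K$. Its dimension is at most $g+1$, and restriction to a connected subgraph is injective.

Among the parts of a given large sequence along which $\dim\mathcal N$ and the deficiency are constant, first maximize the dimension and then minimize the deficiency. Call a sequence obtained in this way *tight*. If $(K'_n)$ is a part of a tight sequence $(K_n)$, then for all large $n$:

- the deficiency of $K'_n$ is at least that of $K_n$;
- every pair in $\mathcal N(K_n')$ extends to a pair in $\mathcal N(K_n)$;
- if $K'_n$ is bipartite, then so is $K_n$, by extending the pair $(\chi,0)$.

Let $(K_n)$ be tight with deficiency $b_0$. Write $K=K_n$ and $V=V(K)$, and compute $\delta$ and $d$ in $K$. We choose a set $J\subseteq V$ as follows.

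- If $K$ is bipartite, choose the sign of $\chi$ so that $j=\sum_v\chi(v)\ge0$, and let $J$ consist of $j\le b_0/(2P)$ vertices with $\chi=1$.
- Otherwise, take $|J|\le1$ so that $|V\setminus J|$ is even.

Since the degrees are bounded, we can arrange that the distances between the vertices of $J$, and from $J$ to the vertices of positive deficiency, tend to infinity. Put $\beta=2P\mathbf 1_J-\delta$. Then $\|\beta\|_1$ is bounded, and $\langle\chi,\beta\rangle=0$ in the bipartite case.

**Claim 2.** *For all large $n$, we have $\langle\varphi,\beta\rangle\le|\varphi|$ for all elementary $\varphi$.*

Suppose that for infinitely many $n$ the inequality fails for some $\varphi$ with support $Y$. Then $|\varphi|<\|\beta\|_1$ is bounded. We may assume that each of $|Y|$ and $|V\setminus Y|$ is either bounded or tends to infinity.

First let $|Y|$ be bounded. If $Y$ meets $J$, then for large $n$ it contains just one vertex of $J$ and no vertex of positive deficiency. Hence $|\varphi|<2P$, and Claim 1 contradicts $(*)$. If $Y$ avoids $J$, then $d(Y)\le|\varphi|<\delta(Y)$. So $K-Y$ has deficiency $b_0-\delta(Y)+d(Y)<b_0$, contradicting tightness.

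Now let $|Y|\to\infty$. The bipartite graphs defined by $\varphi$ form a part. Therefore $K$ is bipartite, $\varphi=\pm\chi\mathbf 1_Y$, and $|\varphi|=d(Y)$. Put $Y'=V\setminus Y$.

If $|Y'|$ is bounded, then $\varphi\mp\chi$ violates the same inequality and is supported in $Y'$. One of its elementary summands brings us back to the first case.

Otherwise, tightness applied to $K[Y]$ and $K[Y']$ gives $d(Y)\ge\max(\delta(Y),\delta(Y'))$. Since $\chi=1$ on $J$, we have
$$\langle\chi\mathbf 1_Y,\beta\rangle\ge-\delta(Y)\qquad\text{and}\qquad\langle\chi\mathbf 1_{Y'},\beta\rangle\ge-\delta(Y').$$
These two inner products sum to zero. Hence $|\langle\varphi,\beta\rangle|\le d(Y)$, a contradiction. This proves Claim 2.

By Claim 2 and (2), there is a vector $q$ with $\|q\|_\infty\le1$ and $q(v)=\beta(v)$. Then $h=(\mathbf 1-q)/2$ is a factor with vertex set $V\setminus J$. So every large sequence under consideration has factors in infinitely many members.

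Call a large sequence *split* if it has two vertex-disjoint parts on a common index set. If all parts of our sequence were split, repeated splitting would give $m_0$ disjoint factors in some $H_n$. Hence there is a part that is not split, and none of its parts is split either. We may therefore take $(K_n)$ tight and not split.

There is then a constant $R$ such that for all large $n$, every elementary $\varphi$ with $|\varphi|<2\|\beta\|_1$ satisfies one of the following:

- its support has at most $R$ vertices;
- $K$ is bipartite, and one of $\varphi\pm\chi$ has support of size at most $R$.

Let $E_0$ be the set of edges with an end at distance at most $R$ from the support of $\beta$. Its size is bounded. Put $c_e=1$ on $E_0$ and $c_e=\frac12$ elsewhere.

We check (2). It is clear when $|\varphi|\ge2\|\beta\|_1$. Otherwise it suffices to consider elementary functions with support of size at most $R$. Such a support either misses the support of $\beta$, or has all its incident edges in $E_0$, in which case Claim 2 applies. Thus we may choose the factor $h$ with entries in $[\frac14,\frac34]$ outside $E_0$.

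Let $\mathcal C$ be the space of edge vectors $h'$ with $h'(v)=0$ for all $v$. Let $\mathcal C_0$ consist of those $h'\in\mathcal C$ that vanish on $E_0$ and satisfy $\|h'\|_\infty\le\frac14$. Each vector in $h+\mathcal C_0$ is a factor, so the convex set $a(h)+a(\mathcal C_0)$ avoids $P\mathbb Z^g$.

On the other hand, the choice of $J$ and the connectivity of $K$ give an integer edge vector $h''$ with $h''(v)=\mathbf 1_{V\setminus J}(v)$ for all $v$. Hence the affine space $a(h)+a(\mathcal C)$ contains the point $a(Ph'')\in P\mathbb Z^g$.

Apply Theorem 5 in this rational affine space. We obtain $\lambda\in\mathbb Z^g$, not orthogonal to $a(\mathcal C)$, such that the maximum of $\langle\lambda,\cdot\rangle$ on $a(\mathcal C_0)$ is bounded independently of $n$. By Observation 4(b), there is a half-integral $\varphi$ such that $\varphi(u)+\varphi(v)+\langle\lambda,a_{uv}\rangle$ is non-zero on only boundedly many edges.

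Delete these edges. The largest remaining components form a part on which $(\varphi,\lambda)$ belongs to $\mathcal N$. By tightness, $(\varphi',\lambda)\in\mathcal N(K)$ for some $\varphi'$. But then $\lambda$ is orthogonal to $a(\mathcal C)$, a contradiction. ∎

**Theorem 11.** *For all $g$ and $s$, colorability is decidable in polynomial time for graphs with a 2-cell drawing of Euler genus at most $g$ and at most $s$ odd faces.*

*Proof.* Write $r=P/P'$ with positive integers $P,P'$. Suppose that $G$ is colorable, and choose a solution $x$ minimizing $\sum_f|x(f)|$. We show that this sum is bounded.

Write $x_{uv}=c(v)-c(u)+n_{uv}-\frac12$ with integers $n_{uv}$. Replacing $c$ by $\lfloor Pc\rfloor/P$ gives a solution with the same winding numbers. So we may assume that $2Px$ is integral.

Replace each edge $e$ of $G^*$ by $2P|x_e|$ parallel copies, each carrying the value $\operatorname{sgn}x_e$. At each face, pair up as many half-edges with opposite contributions as possible. This partitions the copies into trails, and leaves $2P|x(f)|$ unpaired half-edges of equal sign at each face $f$. Divide these into groups of size $2P$. This leaves $P$ half-edges over at each odd face and none at even faces.

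Let $H$ be the multigraph whose vertices are the groups and whose edges are the trails with both ends in groups. Its deficiency is at most $Ps$. For a trail $Q$, let $\pi_Q$ be the sum of the values it carries, and let
$$a_Q=(\pi_Q(W_1),\dots,\pi_Q(W_g)).$$

If $H$ has at least $n_0$ vertices, take a factor $h$ as in Lemma 10 and put
$$x'=x-\frac1P\sum_Qh_Q\pi_Q.$$
Each copy on a trail $Q$ has its value multiplied by $1-2h_Q\in[-1,1]$, so $|x'_e|\le|x_e|$. The values on $W_1,\dots,W_g$ change by integers. The winding number at a face moves toward zero by the number of vertices of $h$ at that face. So $x'$ is a solution contradicting the choice of $x$. Consequently $\sum_f|x(f)|\le n_0+s$.

There are only polynomially many choices of winding numbers satisfying this bound, and of the half-integers $x(W_1),\dots,x(W_g)$. For each choice satisfying the required congruences, we test by linear programming whether a vector with $\|x\|_\infty\le1/L$ has these values. ∎

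## 5 The algorithm

A *piece* is a connected subgraph of $G^*$ containing a face of $T$. A piece $X$ is *short* if $d(X)\le L$. Otherwise $d(X)\ge L'$, where $L'=\lfloor L\rfloor+1$.

*Proof of Theorem 1.* Let $g$ be the Euler genus of $\Sigma$, let $\eta=L'-L$, and fix an integer $M>g+2gL/\eta$. We repeatedly delete edges without changing colorability, and treat the components separately.

Let $G$ be a current component with its own drawing, and let $T$ be its set of odd faces. By Section 2, at most $g$ of these have length at most $L$. If $|T|<M$, we apply Theorem 11. So assume $|T|\ge M$. It suffices to find a $(\mathcal D,L)$-minimal subgraph with an edge, as Corollary 8 allows us to delete its edges.

A non-empty subgraph of the connected multigraph $G^*$ is determined by its boundary half-edges. So for fixed $b$, the subgraphs $Y$ with $d(Y)\le b$ can be listed in polynomial time. In particular, we can test whether there are $M$ vertex-disjoint short pieces.

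If there are, choose each of them inclusion-minimal and let $X$ be their union. If not, let $X=G^*$. In both cases:

- all components of $X$ are short;
- $X$ contains $t\ge M$ faces of $T$;
- every rooted subgraph of $X$ has at most $M$ short components.

Lemma 9 gives $\psi(X)\le L(t+g)$.

Let $Y$ minimize $\psi$ among the rooted subgraphs of $X$ containing $T\cap V(X)$, and let $Y_1,\dots,Y_c$ be its components. By Lemma 9,
$$\sum_i(d(Y_i)-L)\le\psi(Y)-Lt\le Lg.\tag{3}$$
The short components contribute at least $-LM$ to this sum in total. Each other component contributes at least $\eta\,d(Y_i)/L'$. Hence
$$d(Y)\le LM+\frac{L'L(g+M)}{\eta},$$
and $Y$ can be found by exhaustive search.

Clearly $Y$ is $(\mathcal D,L)$-minimal. If it had no edges, the left side of (3) would be at least $\eta(t-g)-gL>gL$. So $Y$ has an edge, as required. ∎

## 6 The projective plane and graphs of large edgewidth

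Consider a 2-cell drawing with only even faces. The sum of its directed facial walks is $2\gamma$, where $\gamma$ is an integer cycle with value $\pm1$ on exactly the edges traversed twice in the same direction. For every admissible $x$, the sum $\sum_fx(f)=2\langle x,\gamma\rangle$ is therefore odd exactly when the drawing is odd.

By the description of the winding numbers of integer vectors in Section 2, there is an admissible vector with

- all winding numbers zero, if the drawing is not odd;
- winding number one at any prescribed face and zero elsewhere, if the drawing is odd.

*Proof of Theorem 3.* A solution has winding number zero at every even face shorter than $L$. Hence an obstruction is not colorable.

Conversely, let $G$ be non-colorable. Replace it by a critical subgraph with its own drawing, in a surface $\Sigma'$. We show that $G$ is an obstruction. We take $w>2L$.

Every odd face of $G$ is longer than $L$. For large edgewidth, this holds because all odd cycles are longer than $L$. In the projective plane, it holds because $G$ either is 2-cell embedded or lies in a disk.

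If $\Sigma'$ has Euler genus at most one, Theorem 2 shows that all faces are even and shorter than $L$. In this case $\mathcal Z=\mathcal D$. If the drawing were not odd, the zero vector would be a solution. So $G$ is an obstruction.

Now let $\Sigma'$ have Euler genus at least two, so that its non-contractible cycles have length at least $w$. Suppose that $G$ is not an obstruction. We first find a set $E_0$ of at most $L$ edges and a vector $x$ such that

$(\dagger)$ $x+z$ is admissible for some $z\in\mathcal Z$, $\;|x_e|\le1/L$ on $E_0$, and $|x_e|\le1/L'$ elsewhere.

If all faces are even and the drawing is not odd, take $x=0$. Otherwise, one of the following holds.

- **(A)** Some face is longer than $L$. Let $T$ be the set of all such faces.
- **(B)** All faces are even, the drawing is odd, and some face $f_0$ has length exactly $L$. Let $T=\{f_0\}$.

In both cases, $T$ contains all odd faces, and its faces have length at least $L$.

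Consider a short piece. The edges carrying its boundary half-edges form a subgraph $S$ of $G$ with at most $L$ edges, and the piece occupies one face of $S$. All cycles of $S$ are contractible. So exactly one face of $S$ is not contained in a disk bounded by a cycle of $S$. Call the piece *outer* if it occupies this face.

If $\Sigma'$ is non-orientable, an outer piece contains a one-sided cycle. Two disjoint short pieces cannot both be outer, since the union of their graphs $S$ also has only contractible cycles.

We claim that **every short piece is outer or consists of a single face of length $L$ and no edges**. Otherwise, some cycle of length at most $L$ bounds a disk $\Delta$ that contains a face of $T$ and is not itself a face. Choose $\Delta$ minimal. Let $X$ be the piece formed by the faces and edges inside $\Delta$, and let $t=|T\cap V(X)|$.

Let $Y\subseteq X$ be rooted, contain $T\cap V(X)$, and have $c$ components. Suppose a component $Y_i$ has $d(Y_i)<L$. It is enclosed by a cycle of its boundary edges, and this cycle bounds $\Delta$ by minimality. Hence there is at most one such component, and it satisfies $d(Y_i)\ge d(X)$. Since $d(X)\le L$, we obtain $d(Y)\ge d(X)+L(c-1)$. By Lemma 9,
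$$\psi(Y)\ge d(X)+L(t-1)=\psi(X).$$
So $X$ is $(\mathcal D,L)$-minimal and has an edge, contradicting Corollary 8 and criticality. This proves the claim.

In case (A), let $Y$ be rooted and contain $T$. The number $\operatorname{rk}_{\mathcal Z}Y$ is the dimension of the space of winding numbers of vectors in $U(Y)$. It equals $|T|$ minus the number of components of $Y$ without a one-sided cycle. By the claim, at most one of these components is short, and none is short if $\Sigma'$ is non-orientable. Hence $d(Y)+L'\operatorname{rk}_{\mathcal Z}Y$ is at least $L'(|T|-1)$ in the orientable case, and at least $L'|T|$ otherwise. These values are attained by $G^*$. So $G^*$ is $(\mathcal Z,L')$-minimal, and Lemma 7 applied to any admissible vector gives $(\dagger)$ with $E_0=\emptyset$.

In case (B), let $E_0$ be the set of edges incident with $f_0$. Put $c_e=1/L$ on $E_0$ and $c_e=1/L'$ elsewhere. It suffices to find $x$ with $|x_e|\le c_e$ whose winding number is one at $f_0$ and zero elsewhere. We use Observation 4(a), with $A$ the signed edge–face incidence matrix.

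Let $\varphi$ have values in $\{0,\pm1\}$, with $\varphi(f_0)=1$. Let $X$ be the component containing $f_0$ of the subgraph of $G^*$ formed by the faces with $\varphi\ne0$ and the edges between them with $(A\varphi)_e=0$. The signs $\varphi$ direct the faces of $X$ coherently, so $X$ has no one-sided cycle. By the claim, either $d(X)\ge L'$ or $X$ consists of $f_0$ alone. In both cases, its boundary half-edges contribute at least $1$ to $\sum_ec_e|(A\varphi)_e|$. This proves $(\dagger)$.

It remains to correct the homology. Put $\varepsilon=1/L-1/L'$. Let $K$ be the image in $\mathcal Z/\mathcal D$ of the set of vectors in $\mathcal Z$ that vanish on $E_0$ and are bounded by $\varepsilon$.

The integer vectors of $\mathcal Z$ give a lattice in $\mathcal Z/\mathcal D$. Its non-zero integral forms are given by the integer cycles $\gamma$ that are not real combinations of facial walks. By Observation 4(b), such a form varies on $K$ by
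$$2\varepsilon\sum_{e\notin E_0}|(\gamma+A\varphi)_e|$$
for some half-integral $\varphi$. The vector $\gamma+A\varphi$ is a half-integral cycle that is not a combination of facial walks, so its support contains a non-contractible cycle. The variation is thus at least $\varepsilon(w-L)$.

If $w$ is large enough in terms of $\Sigma$ and $r$, Theorem 5 shows that every translate of $K$ meets the lattice. Hence there is $z'\in z+\mathbb Z^E+\mathcal D$ that vanishes on $E_0$ and satisfies $\|z'\|_\infty\le\varepsilon$. Then $x+z'$ is a solution, which contradicts the assumption that $G$ is not colorable. ∎

## References

[1] N. Alon, S. Friedland, G. Kalai, Regular subgraphs of almost regular graphs, *J. Combin. Theory Ser. B* 37 (1984).

[2] C. Bang, Z. Dvořák, E. Heath, B. Lidický, Embedded graph 3-coloring and flows, arXiv:2303.05583.

[3] F. Barthe, On a reverse form of the Brascamp–Lieb inequality, *Invent. Math.* 134 (1998).

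[4] M. DeVos, L. Goddyn, B. Mohar, D. Vertigan, X. Zhu, Coloring-flow duality of embedded graphs, *Trans. Amer. Math. Soc.* 357 (2005).

[5] Z. Dvořák, D. Král', R. Thomas, Three-coloring triangle-free graphs on surfaces IV, VI and VII, *J. Combin. Theory Ser. B* (2021–2024).

[6] Z. Dvořák, J. Pekárek, Irreducible 4-critical triangle-free toroidal graphs, arXiv:1801.10457.

[7] J. Erickson, K. Whittlesey, Greedy optimal homotopy and homology generators, *Proc. SODA* (2005).

[8] L. Esperet, M. Montassier, P. Ochem, A. Pinlou, A complexity dichotomy for the coloring of sparse graphs, *J. Graph Theory* 73 (2013).

[9] J. Gimbel, C. Thomassen, Coloring graphs with fixed genus and girth, *Trans. Amer. Math. Soc.* 349 (1997).

[10] A. Jafari, The modular Nash–Williams theorem, arXiv:2610.07034.

[11] R. Kannan, L. Lovász, Covering minima and lattice-point-free convex bodies, *Ann. of Math.* 128 (1988).

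[12] B. Mohar, P. Seymour, Coloring locally bipartite graphs on surfaces, *J. Combin. Theory Ser. B* 84 (2002).

[13] R. Naserasr, Jaeger conjecture and Jaeger–Zhang conjecture, arXiv:2611.08862.

[14] C. Thomassen, Color-critical graphs on a fixed surface, *J. Combin. Theory Ser. B* 70 (1997).

[15] D. Youngs, 4-chromatic projective graphs, *J. Graph Theory* 21 (1996).
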